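\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbf R}
\renewcommand{\SS}{\mathbf S}
\DeclareMathOperator{\Dom}{\mathbf{Dom}}
\DeclareMathOperator{\dist}{dist}

\title[Which norms admit zone diagrams?]{Which norms admit zone diagrams?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a zone diagram of $n$ sites, each region consists of the points that are at least as close to its own site as to all other regions. Kawamura, Matou\v{s}ek, and Tokuyama proved existence and uniqueness for finite-dimensional norms that are both smooth and rotund, and left open whether a zone diagram exists in every metric space.

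We show that either one of their two hypotheses suffices for existence. On the other hand, the three points $(2,0,1)$, $(1,2,0)$, $(0,1,2)$ have no zone diagram under the maximum norm. The dimension of this example is the smallest possible: disjoint compact sites have a zone diagram in every normed plane. Finally, the diagram of compact sites in a plane is unique if all segments in the dual unit circle are shorter than~$1$, and uniqueness fails whenever some segment is longer than~$1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP=(P_1,\dots,P_n)$, $n\ge2$, be a tuple of nonempty, closed, pairwise disjoint subsets of a metric space $X$, the \emph{sites}. A \emph{zone diagram} of $\PP$ is a tuple $\RR=(R_1,\dots,R_n)$ such that
\[
R_i=\Bigl\{\,x\in X:\dist(x,P_i)\le\dist\Bigl(x,\bigcup_{j\ne i}R_j\Bigr)\Bigr\}
\qquad\text{for all } i .
\]
This is a system of equations for the regions, and it is not clear that it has a solution. We call the sites \emph{separated} if $\dist(P_i,P_j)>0$ for all $i\ne j$.

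The notion is due to Asano, Matou\v{s}ek, and Tokuyama \cite{AMT}, who solved the system uniquely for points in the Euclidean plane. Reem and Reich \cite{RR} showed that two sites have a zone diagram in any metric space. Kawamura, Matou\v{s}ek, and Tokuyama \cite[Theorem~1.2]{KMT} proved that separated sites in $\R^d$ have exactly one zone diagram if the norm is both smooth and rotund. They suspected that rotundity is unnecessary, and they left open the possibility that zone diagrams exist in all metric spaces.

Kopeck\'a, Reem, and Reich \cite{KRR} later obtained existence without smoothness. Their sites are compact and lie in a compact convex subset of a uniformly convex space, subject to a mild boundary condition. Reem \cite{Reem} studied the associated iteration in a class of geodesic spaces that includes the finite-dimensional rotund ones. We know of no earlier general existence theorem for three or more sites under a norm that is not rotund.

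\subsection*{Smooth or rotund norms}
A linear functional $\varphi$ \emph{norms} a vector $z\ne0$ if $\varphi$ has dual norm $1$ and $\varphi(z)=\|z\|$. A \emph{corner} is a unit vector with more than one norming functional. A norm is \emph{smooth} if it has no corner, and \emph{rotund} if its unit sphere contains no segment. For existence, it is enough to keep corners away from long segments.

\begin{theorem}\label{t:exist}
Consider a norm on $\R^d$ such that no segment of length greater than $1$ in the unit sphere contains a corner. In particular, the norm may be any smooth norm or any rotund norm. Then every $n$-tuple of separated sites has a zone diagram. For a rotund norm the sites need not be separated.
\end{theorem}

This confirms the existence half of the suspicion in \cite{KMT}. Uniqueness cannot be added, by the rotund example in \cite[Proposition~5.1]{KMT}. The theorem also covers every polyhedral norm whose facets have diameter at most~$1$.

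\subsection*{Sites without a zone diagram}
Some assumption on the norm is needed, and so the general existence question has a negative answer.

\begin{theorem}\label{t:none}
In $\R^3$ with the maximum norm, the point sites
\[
p_1=(2,0,1),\qquad p_2=(1,2,0),\qquad p_3=(0,1,2)
\]
have no zone diagram. For every $d\ge3$ there are a polyhedral norm on $\R^d$ and three point sites with no zone diagram.
\end{theorem}

\subsection*{Normed planes}
By \cite{RR}, the number of sites in Theorem~\ref{t:none} cannot be lowered. Neither can the dimension.

\begin{theorem}\label{t:plane}
For every norm on $\R^2$, every $n$-tuple of disjoint compact sites has a zone diagram.
\end{theorem}

In the plane we can also say how sharp the corners may be before uniqueness is lost. Let $\sigma$ be the largest dual distance between two functionals that norm the same vector. Equivalently, $\sigma$ is the length of a longest segment in the dual unit circle. Smooth norms have $\sigma=0$, and the $\ell_1$ norm has $\sigma=2$.

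\begin{theorem}\label{t:unique}
Consider a norm on $\R^2$.
\begin{enumerate}
\item[(a)] If $\sigma<1$, or if $\sigma=1$ and the unit ball is a polygon, then every $n$-tuple of disjoint compact sites has exactly one zone diagram.
\item[(b)] If $\sigma>1$, then some two disjoint segments have more than one zone diagram.
\end{enumerate}
\end{theorem}

Thus, for compact sites in the plane, the full conclusion of \cite[Theorem~1.2]{KMT} holds with neither smoothness nor rotundity. For polygonal norms the criterion $\sigma\le1$ is exact. It holds for all regular $2k$-gons except the square. Two point sites under polygonal norms were studied by Asano and Kirkpatrick \cite{AK}, and two point sites under smooth planar norms in \cite[Theorem~1.3]{KMT}.

We do not settle the case $\sigma=1$ for non-polygonal norms. We also do not know whether the planar theorems extend to unbounded sites, or whether the constant $1$ in Theorem~\ref{t:exist} can be increased.

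Our proofs treat a zone diagram as a kernel of an infinite directed graph. Section~\ref{s:prelim} sets this up, and Sections~\ref{s:exist}--\ref{s:none} prove the theorems. One family of planar norms needs an extra argument, given in Appendix~\ref{s:needles}.

\section{Preliminaries}\label{s:prelim}

From now on $X=\R^d$ with some norm. A \emph{labelled point} is a point of $X$ together with a label $i\in\{1,\dots,n\}$, and we identify $n$-tuples of sets with sets of labelled points. Limits of labelled points keep their label. For $x$ with label $i$ we put $r(x):=\dist(x,P_i)$. A \emph{foot} of $x$ is a point $p\in P_i$ with $\|x-p\|=r(x)$. The points of the segment $[p,x]$ are given the label $i$, and $p$ is a foot of each of them.

We say that $y$ \emph{attacks} $x$ if their labels differ and $\|x-y\|<r(x)$. Two labelled points are \emph{adjacent} if one attacks the other, and a set is \emph{independent} if no two of its points are adjacent. Let $\Dom A$ be the set of labelled points not attacked by any point of $A$. It is closed, it contains $\PP$, and it shrinks as $A$ grows. A \emph{kernel} of a set $W$ is a set $K$ with $K=W\cap\Dom K$. The zone diagrams are exactly the kernels of the set of all labelled points.

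The following is immediate from the definitions and the triangle inequality.

\begin{obs}\label{o:basic}\leavevmode
\begin{enumerate}
\item[(a)] If $y$ attacks $x$ and $r(y)\ge r(x)$, then $x$ attacks $y$.
\item[(b)] If $x$ and $z$ have the same label and $\|x-z\|+r(z)\le r(x)$, then every point attacking $z$ attacks $x$. In particular, if $x\in\Dom A$ and $p$ is a foot of $x$, then $[p,x]\subseteq\Dom A$.
\end{enumerate}
\end{obs}

In the next lemma, the finite case is an instance of a theorem of Duchet \cite{Duchet}, and the bipartite case is the two-site argument of \cite{RR}.

\begin{lemma}\label{l:kernel}
If $W$ is finite, or if the adjacency graph on $W$ is bipartite, then $W$ has a kernel.
\end{lemma}

\begin{proof}
If $W$ is finite, go through its points in order of nondecreasing $r$, and accept a point unless it is attacked by one accepted earlier. By Observation~\ref{o:basic}(a), the accepted points are independent, so they form a kernel.

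If $W$ has color classes $W_0,W_1$, then $B\mapsto W_0\cap\Dom(W_1\cap\Dom B)$ is a monotone map on the subsets of $W_0$. It has a fixed point $B$ by the Knaster--Tarski theorem \cite{Tarski}, and $B\cup(W_1\cap\Dom B)$ is a kernel.
\end{proof}

A \emph{double zone pair} is a pair $(\RR,\SS)$ with $\RR=\Dom\SS$, $\SS=\Dom\RR$, and $\RR\subseteq\SS$. We use two known facts about such pairs.

\begin{theorem}[{\cite[Theorem~5.5]{RR}; \cite[Theorem~2.1 and Observation~2.2]{KMT}}]\label{t:double}
There is a double zone pair $(\RR,\SS)$ such that every zone diagram lies between $\RR$ and $\SS$. If $\eps:=\min_{i\ne j}\dist(P_i,P_j)>0$, then in every double zone pair, $R_i$ contains the $\frac\eps4$-neighborhood of $P_i$.
\end{theorem}

Suppose that the sites are separated and that $(\RR,\SS)$ is a double zone pair with $U:=\SS\setminus\RR\ne\emptyset$. Then $\inf_U r\ge\frac\eps4>0$. In this situation we always rescale so that $\inf_Ur=1$, and we put
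\[
U_\eta:=\{\,x\in U:r(x)\le1+\eta\,\}\qquad(\eta>0).
\]
These sets are nonempty. The same lowest level of disagreement is considered in \cite[Appendix~A]{KMT}.

\begin{obs}\label{o:level}\leavevmode
\begin{enumerate}
\item[(a)] No point of $\RR$ is adjacent to a point of $\SS$.
\item[(b)] Every $x\in\SS$ with $r(x)\le1$ lies in $\RR$. If $x\in U_\eta$ has label $i$ and foot $p$, then every point of $[p,x]$ is within distance $\eta$ of $R_i\cap[p,x]$.
\item[(c)] If $y\in\SS$ has a label other than $i$ and $r(y)\ge1$, then $\dist(y,R_i)\ge1$ and $\dist(y,P_i)\ge1+\frac\eps4$.
\end{enumerate}
\end{obs}

\begin{proof}
Part (a) follows from the definition of the pair. Points of $\SS$ with $r<1$ lie in $\RR$ by the scaling, and (b) follows because $\RR$ is closed and $\SS$ contains the segments to the feet. Part (c) follows from (a) and Theorem~\ref{t:double}.
\end{proof}

To obtain a useful pair we borrow a notion from Dung's theory of argumentation \cite{Dung}; it is essentially the semikernel of Neumann-Lara \cite{NL}. A set $A$ is \emph{admissible} if it is independent and attacks every point that attacks it, that is, if $A\subseteq\Dom A$ and $A\subseteq\Dom^2A$. The empty set is admissible, and so is the union of a chain of admissible sets. By Zorn's lemma, every admissible set lies in a maximal one, $\RR$.

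Since $\Dom^2$ is monotone, $\Dom^2\RR$ is admissible too, and hence it equals $\RR$. So $\RR$ and $\SS:=\Dom\RR$ form a double zone pair. Our aim will be to show that $\RR=\SS$.

\begin{lemma}[Extension lemma]\label{l:extend}
Let the sites be separated, let $\RR$ be a maximal admissible set, and suppose that $\RR\ne\SS=\Dom\RR$. If $W$ is a nonempty union of components of the adjacency graph on some $U_\eta$, then $W$ has no kernel.
\end{lemma}

\begin{proof}
Suppose that $K$ is a kernel of $W$. Then $K\ne\emptyset$, and $\RR\cup K$ is independent by Observation~\ref{o:level}(a). Let $y$ attack some $x\in K$; then $y\notin\RR$. If $y\notin\SS$, then $\RR$ attacks $y$. If $r(y)>1+\eta$, then $x$ attacks $y$. In the remaining case $y\in U_\eta$, so $y\in W\setminus K$ and $K$ attacks $y$. Hence $\RR\cup K$ is admissible, contrary to maximality.
\end{proof}

\section{The case of smooth or rotund norms}\label{s:exist}

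A limit of kernels of finite sets need not be a kernel, because a strict inequality may turn into a tie. The next lemma shows that such a tie produces a segment in the unit sphere.

\begin{lemma}\label{l:weak}
Every closed set $T$ of labelled points has a closed independent subset $K$ with the following properties.
\begin{enumerate}
\item[(a)] For every $x\in T\setminus K$ there is $y\in K$ with another label such that $\|x-y\|\le r(x)$.
\item[(b)] Let $x\in T\setminus K$ have a foot $p\ne x$. Suppose that $K$ does not attack $x$, and that $T$ contains all points of $[p,x]$ sufficiently close to $x$. Then there is $y\in K$ with another label such that the segment joining $u:=(x-p)/r(x)$ and $v:=(x-y)/r(x)$ lies in the unit sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Take finite sets $F_1\subseteq F_2\subseteq\cdots$ whose union $F$ is dense in $T$, and let $K_m$ be a kernel of $F_m$. After passing to a subsequence, the $K_m$ converge in the sense of Kuratowski to a closed set $K\subseteq T$. That is, every point of $K$ is the limit of a sequence $x_m\in K_m$, and all accumulation points of such sequences lie in $K$. Adjacency is an open condition, so $K$ is independent.

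If $x\in F\setminus K$, then $x\notin K_m$ for large $m$, so $x$ is attacked by some $y_m\in K_m$. An accumulation point of the $y_m$ serves as $y$ in (a). Since $F\setminus K$ is dense in $T\setminus K$, one more limit gives (a) in general.

For (b), choose $x'\in T\setminus K$ strictly between $p$ and $x$, and let $y$ be the point given by (a) for $x'$. Then
\[
r(x)\le\|x-y\|\le\|x-x'\|+\|x'-y\|\le\|x-x'\|+r(x')=r(x).
\]
So equality holds throughout. Thus $\|v\|=1$, and every functional norming $x-y$ also norms $x-x'$, which is a positive multiple of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Let the sites be separated, let $\RR$ be a maximal admissible set, and suppose for contradiction that $\RR\ne\SS=\Dom\RR$. Apply Lemma~\ref{l:weak} to the closure $T$ of $U_\eta$. We have $T\subseteq\SS$, $r\ge1$ on $T$, and $T\setminus U_\eta\subseteq\RR$.

By the extension lemma, $K\cap U_\eta$ is not a kernel of $U_\eta$. So some $x\in U_\eta\setminus K$, say with label $i$, is not attacked by $K\cap U_\eta$. It is not attacked by $K\setminus U_\eta\subseteq\RR$ either. Let $p$ be a foot of $x$. Since $\RR$ is closed, the points of $[p,x]$ near $x$ lie in $U_\eta$, and Lemma~\ref{l:weak}(b) gives $y$, $u$, and $v$.

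By Observation~\ref{o:level}, $y$ has distance at least $1-\eta$ from $[p,x]$ and at least $1+\frac\eps4$ from $p$. Dividing by $r(x)$, we get
\[
\|v-tu\|\ge\frac{1-\eta}{1+\eta}\quad(0\le t\le1),
\qquad
\|u-v\|\ge\frac{1+\eps/4}{1+\eta}.
\]
Let $\eta\to0$. By compactness, the unit sphere contains a segment $[u,v]$ of length greater than $1$ such that $\|v-tu\|\ge1$ for $0\le t\le1$. Some functional norms both $u$ and $v$. If it were the only one norming $v$, the norm would be differentiable at $v$, and $\|v-tu\|=1-t+o(t)$. So $v$ is a corner, contrary to the assumption.

Now let the norm be rotund and the sites merely disjoint. Apply Lemma~\ref{l:weak} to the Voronoi diagram $T:=\Dom\PP$. No point of $P_i$ occurs in $T$ with a label other than $i$, so (a) gives $\PP\subseteq K$. Hence $K\subseteq\Dom K\subseteq T$. If some $x\in\Dom K$ were not in $K$, then (b) would apply, and rotundity would give $u=v$, that is, $y=p$. Then $p$ would occur in $T$ with a wrong label. So $K=\Dom K$.
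\end{proof}

\section{Existence in the plane}\label{s:plane}

In this section $d=2$, the sites are compact, and $(\RR,\SS)$ is a double zone pair with $U\ne\emptyset$. We show that, with one exception, a point of $U_\eta$ cannot have neighbors in two substantially different directions.

A \emph{contact} is a pair $(a,b)$ of points of $\RR$ with different labels and $r(a)=r(b)=\|a-b\|=1$.

\begin{lemma}\label{l:contact}
Let $(a,b)$ be a contact, let $p$ be a foot of $a$, and put $u:=a-p$ and $v:=a-b$.
\begin{enumerate}
\item[(a)] We have $\|u-v\|>1$, and $\|v-tu\|\ge1$ for $0\le t\le1$.
\item[(b)] The vector $u$ is not an interior point of a segment in the unit circle that contains a point $\tilde v$ with $\|v-\tilde v\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Observation~\ref{o:level}(c) for $y=b$. If (b) fails, let $z:=a-t\tilde v$ with small $t>0$, labelled like $a$. Then $r(z)\le\|u-t\tilde v\|=1-t$, so $z\in\RR$ by Observation~\ref{o:basic}(b). But $\|z-b\|=\|v-t\tilde v\|\le1-t+t\|v-\tilde v\|<1$, so $z$ attacks $b$, which is impossible.
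\end{proof}

A \emph{low sequence} is a convergent sequence $x_m\in U$ with $r(x_m)\to1$. Its limit lies in $\RR$. Since the sites are compact, every sequence in $U$ along which $r\to1$ has a low subsequence. We pass to subsequences without comment.

Let $x_m\to a$ be a low sequence. Write
\[
w=w_m:=x_m-a,\qquad \rho=\rho_m:=r(x_m)-1,
\]
so that $0<\rho\le\|w\|$. Suppose that $q$ is a foot of $a$, or that $(a,q)$ is a contact. Then $\|a-q\|=1$ and $\|x_m-q\|\ge1+\rho$, and therefore
\begin{equation}\label{e:in}
\varphi(w)\ge\rho\qquad\text{whenever $\varphi$ norms $x_m-q$.}
\end{equation}
Next, let $y_m\to b$ be a low sequence with $y_m$ adjacent to $x_m$. Then $(a,b)$ is a contact, and
\begin{equation}\label{e:out}
\varphi(w)<\rho\qquad\text{whenever $\varphi$ norms $a-y_m$.}
\end{equation}
Indeed, otherwise $\|x_m-y_m\|\ge\rho+\|a-y_m\|\ge\rho+r(y_m)$, which exceeds both $r(x_m)$ and $r(y_m)$.

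Let $H_m$ be the set of unit vectors that have a norming functional $\varphi$ with $\varphi(w)\ge\rho$, and put $\hat w:=w/\|w\|$. For $z$ not parallel to $w$, the direction of $z+tw$, $t\in\R$, runs through a half-circle from $-\hat w$ to $\hat w$. The values $\varphi(w)$ of the functionals norming $z+tw$ are the subgradients of the convex function $t\mapsto\|z+tw\|$, so they are nondecreasing in $t$. Hence $H_m$ is a closed arc, possibly a single point, that contains $\hat w$ but not $-\hat w$. At its interior points, \emph{all} norming functionals satisfy $\varphi(w)\ge\rho$.

By \eqref{e:in} and \eqref{e:out}, the direction of $x_m-b$ lies in $H_m$, while that of $a-y_m$ is not interior to $H_m$. Consequently,
\begin{equation}\label{e:end}
\text{an endpoint of $H_m$ tends to $a-b$.}
\end{equation}

A \emph{fork} consists of low sequences $x_m\to a$, $y_m\to b$, and $z_m\to c$ such that $b\ne c$ and $x_m$ is adjacent to both $y_m$ and $z_m$.

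We call a triple $(u,v,v')$ a \emph{frame} if $v+v'=su$ for some $s\in[0,1)$ and the unit circle is the polygon with consecutive vertices $u,v,-v',-u,-v,v'$. It is a hexagon for $s>0$ and a parallelogram for $s=0$. In coordinates $(\xi,\zeta)$ with $u=(1,0)$ and $v=(0,1)$, the norm is then
\begin{equation}\label{e:frame}
\max(|f|,|f'|,|\ell|),\qquad f=\xi+\zeta,\quad f'=\xi+(s-1)\zeta,\quad \ell=\zeta .
\end{equation}

\begin{lemma}[Fork lemma]\label{l:fork}
In a fork, $a$ has a foot $p$ such that $(u,v,v'):=(a-p,a-b,a-c)$ is a frame and, along a subsequence, $x_m=a+\rho_mu$.
\end{lemma}

\begin{proof}
Let $p_m$ be a foot of $x_m$, with $p_m\to p$. Then $p$ is a foot of $a$. By \eqref{e:end}, the two endpoints of $H_m$ are $v_m\to v$ and $v'_m\to v'$. By \eqref{e:in}, $H_m$ contains the direction of $x_m-p$. This direction tends to $u$, which differs from $v$ and $v'$ by Lemma~\ref{l:contact}(a). So for large $m$, the arc $H_m$ contains a fixed neighborhood of $u$.

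In particular, the direction of $u_m:=a-p_m$ is interior to $H_m$. For $\varphi$ norming $u_m$ we get
\[
1+\rho=\|u_m+w\|\ge\|u_m\|+\varphi(w)\ge1+\rho .
\]
Hence $\|u_m\|=1$, which means that $p_m$ is a foot of $a$, and $\varphi(w)=\rho$.

Suppose that $u_m\ne\hat w$. Then one endpoint of $H_m$, say $v_m$, is the direction of $u_m+t_0w$ for some $t_0<0$. The convex function $h(t):=\|u_m+tw\|$ has a subgradient at least $\rho$ at $t_0$, and $h(1)-h(0)=\rho$. So $h$ is affine on $[t_0,1]$. Therefore $u_m$ is an interior point of a segment in the unit circle that ends at $v_m$. For large $m$ this contradicts Lemma~\ref{l:contact}(b).

Thus $u_m=\hat w$ and $w=\rho u_m$. Now $H_m$ consists of the unit vectors that share a norming functional with $u_m$. So $[u_m,v_m]$ and $[u_m,v'_m]$ lie in the unit circle, and in the limit so do $[u,v]$ and $[u,v']$.

The convex function $t\mapsto\|v-tu\|$ equals $1+|t|$ for $t\le0$, and it is at least $1$ on $[0,1]$ by Lemma~\ref{l:contact}(a). So the line $v+\R u$ supports the unit ball, and likewise $v'+\R u$. If $v$ and $v'$ were on the same side of $\R u$, these two lines would coincide and one of $[u,v]$, $[u,v']$ would contain the other, forcing $v=v'$. So $v$ and $-v'$ lie on the same supporting line, and $v+v'=su$ for some $s$.

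In the coordinates above, $f$ norms $[u,v]$, and $|f(v')|\le1$ gives $0\le s\le2$. The unit circle contains $[v',u]$, $[u,v]$, $[v,-v']$, and their negatives, so the norm is given by \eqref{e:frame}. Then $1<\|u-v\|=\max(1,2-s)$ gives $s<1$, and we have a frame.

Finally, a unit vector near $u$ but different from $u$ is normed only by $f$ or only by $f'$. It cannot share norming functionals with both $v_m$ and $v'_m$. So $u_m=u$ for large $m$.
\end{proof}

If there is no fork, then by compactness the following holds.
\begin{equation}\label{e:nofork}
\parbox{0.82\textwidth}{For every $\theta>0$ and all sufficiently small $\eta$, any two neighbors in $U_\eta$ of a point of $U_\eta$ are at distance at most $\theta$.}
\end{equation}

We now prove Theorem~\ref{t:plane} in a slightly stronger form.

\begin{prop}\label{p:plane}
For disjoint compact sites in a normed plane, every admissible set is contained in a zone diagram.
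\end{prop}

\begin{proof}
Extend the given set to a maximal admissible set $\RR$, and suppose that $\RR\ne\SS=\Dom\RR$. By Lemmas~\ref{l:kernel} and~\ref{l:extend}, it suffices to find a bipartite component in some $U_\eta$. If there is a fork, Lemma~\ref{l:needles} in the appendix provides one.

Otherwise, apply \eqref{e:nofork} with $\theta=\frac12$ and $\eta<\frac12$. By Observation~\ref{o:level}, points of $U_\eta$ with different labels are at distance at least $1-\eta>\frac12$. So all neighbors of a given point have the same label. Every component then uses at most two labels, and it is bipartite.
\end{proof}

\section{Uniqueness in the plane}\label{s:unique}

For part (a) of Theorem~\ref{t:unique} we adapt the descent of \cite[Lemma~3.2]{KMT}. The quantity we keep track of is the \emph{depth} $r(y)-\|x-y\|$ of an attack of $x$ on $y$.

\begin{proof}[Proof of Theorem~\ref{t:unique}(a)]
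There is $\theta\in(0,\frac14]$ with the following property. If $1\le\|z\|\le2$ and $\|z-z'\|\le2\theta$, and if $\varphi$ norms $z$ and $\psi$ norms $z'$, then $\|\varphi-\psi\|_*\le1$. Indeed, otherwise there would be counterexamples with $z$ and $z'$ converging to a common limit $z_0$. This yields two functionals norming $z_0$ at distance at least $1$, which is impossible for $\sigma<1$. For a polygon, the functionals that norm vectors near $z_0$ also norm $z_0$, so $\sigma\le1$ suffices.

Let $(\RR,\SS)$ be the pair from Theorem~\ref{t:double}. We must show that $\RR=\SS$, so suppose that $U\ne\emptyset$. A norm of the form \eqref{e:frame} has $\sigma\ge\|f-f'\|_*=2-s>1$. Hence there is no fork, and we fix $\eta\le\theta$ as in \eqref{e:nofork}.

\smallskip
\noindent\emph{Claim. If $x,y\in U_\eta$ and $x$ attacks $y$ with depth $e$, then some $y'\in U_\eta$ attacks $x$ with depth at least $e$ and satisfies $r(y')\le r(x)-e$.}
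\smallskip

Let $p$ be a foot of $x$, and put $u:=(x-p)/r(x)$. Let $x^*=x-\delta u$ be the point of $\RR\cap[p,x]$ nearest to $x$; then $0<\delta\le\eta$. Let $\varphi$ norm $x^*-y$. Since $x^*$ does not attack $y$,
\[
r(y)\le\|x^*-y\|=\varphi(x-y)-\delta\varphi(u)\le r(y)-e-\delta\varphi(u).
\]
Thus
\begin{equation}\label{e:depth}
e\le-\delta\varphi(u)\le\delta .
\end{equation}

Every $z\in(x^*,x]$ lies outside $\RR=\Dom\SS$, so it is attacked by some $y_z\in\SS$. The point $y_z$ also attacks $x$, and hence $y_z\in U$. Moreover,
\[
r(y_z)\le\|y_z-x^*\|<r(x^*)+2\|z-x^*\| .
\]
So for $z$ near $x^*$ we have $y_z\in U_\eta$, and $\|y_z-y\|\le\theta$ by \eqref{e:nofork}. Let $y'\in\SS$ be an accumulation point of the $y_z$ as $z\to x^*$. Then $\|y'-y\|\le\theta$ and
\[
r(y')\le\|y'-x^*\|\le r(x^*)=r(x)-\delta\le r(x)-e .
\]

Let $\psi$ norm $x-y'$. This vector is within $\delta+\theta\le2\theta$ of $x^*-y$, whose norm lies in $[1,2]$. So $\psi(u)\le1+\varphi(u)$, and \eqref{e:depth} gives
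\[
\|x-y'\|=\psi(x^*-y')+\delta\psi(u)\le r(x^*)+\delta+\delta\varphi(u)\le r(x)-e .
\]
Thus $y'$ attacks $x$ with depth at least $e$. In particular $y'\notin\RR$, so $y'\in U_\eta$. The claim is proved.

Now take any $y\in U_{\eta/2}$, say with label $i$. It is attacked by some $x\in U$, and $r(x)\le\dist(x,R_i)<r(y)+\frac\eta2\le1+\eta$. So the claim applies to $(x,y)$, then to $(y',x)$, and so on. The value of $r$ at the attacker drops by at least the initial depth in every step, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}(b)]
Let $g$ and $g'$ norm the same unit vector $v$, with $\|g-g'\|_*=\sigma$. Use the coordinates $\xi:=(g-g')/\sigma$ and $\zeta:=(g+g')/2$, and put $\alpha:=\sigma/2$ and $\beta:=1-\alpha\in[0,\frac12)$. Then $v=(0,1)$ and
\[
\|(\xi,\zeta)\|\ge\max(|\xi|,\ |\zeta|+\alpha|\xi|).
\]
Since $\xi$ has dual norm $1$, there is a unit vector $u=(1,c)$, and necessarily $|c|\le\beta$. Choose $M$ so large that $2+2\beta M<M$, and let
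\[
P_1:=\{0\}\times[1,1+M],\qquad P_2:=-P_1 .
\]
Let $\Gamma$ consist of the points $x=(\xi,1+\beta|\xi|)$ with $|\xi|\le M$, labelled $1$. For such a point we have $x-\xi u\in P_1$, and so $r(x)=|\xi|$.

We check that $\Gamma$ is admissible. It is independent, having only one label. Let $z=(\xi',\zeta')$, labelled $2$, attack $x\in\Gamma$. If $r(z)\ge r(x)$, then $x$ attacks $z$. Otherwise $|\xi'|\le r(z)<M$, so $x':=(\xi',1+\beta|\xi'|)$ lies in $\Gamma$. From
\[
|\xi|>\|x-z\|\ge1+\beta|\xi|-\zeta'+\alpha(|\xi|-|\xi'|)
\]
we get $\zeta'>1-\alpha|\xi'|$. If $z$ lies below $x'$, this gives $\|x'-z\|<|\xi'|\le r(z)$. If not, then $\|x'-z\|\le\zeta'-1<r(z)$. In both cases $x'$ attacks $z$.

By Proposition~\ref{p:plane}, some zone diagram contains $\Gamma$. By central symmetry, some zone diagram contains $-\Gamma$ with label $2$. These diagrams are different, because the points $(M,1+\beta M)\in\Gamma$ and $(M,-1-\beta M)\in-\Gamma$ are at distance $2+2\beta M<M$, and hence adjacent.
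\end{proof}

\section{A non-existence example}\label{s:none}

The three regions in Theorem~\ref{t:none} obstruct each other cyclically. Each can advance beyond a certain point exactly when the preceding one does not.

\begin{proof}[Proof of Theorem~\ref{t:none}]
Let $\|\cdot\|$ be the maximum norm on $\R^3$, and suppose that $\RR$ is a zone diagram of $p_1,p_2,p_3$. In this proof subscripts of $x$ and $y$ denote coordinates. The cyclic shift of coordinates permutes the sites and the standard basis vectors $e_1,e_2,e_3$ in the same way. We have $\|e_i-p_i\|=1$, and $\|e_i-p_j\|=2$ for $j\ne i$.

\smallskip
\noindent\emph{Step 1: $e_i\in R_i$.}
Let $z_t:=p_i+t(e_i-p_i)$, so that $z_0\in R_i$. Suppose that $z_t\in R_i$ with $0\le t<1$, and put $t':=(1+t)/2$. If some $y\in R_j$, $j\ne i$, attacked $z_{t'}$, then $\|y-z_{t'}\|<t'$, and hence $\|y-e_i\|<1$ and $\|y-z_t\|<1$. As $z_t$ does not attack $y$, we would get $\|y-p_j\|<1$, contrary to $\|e_i-p_j\|=2$. So $z_{t'}\in R_i$. Iterating, and using that $R_i$ is closed, we get $e_i\in R_i$.

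\smallskip
Call $i$ \emph{active} if $e_i$ is a limit of points $x\in R_i$ with $x_i<1$.

\smallskip
\noindent\emph{Step 2: if $3$ is active, then $1$ is not.}
Suppose that $x\in R_1$, $x_1<1$, and $\|x-e_1\|<\frac12$. Then $r(x)\ge2-x_1>1$ and $r(x)\ge1-x_3$. Take $y\in R_3$ with $y_3<1$, so close to $e_3$ that
\[
|x_1-y_1|<1,\qquad|x_2-y_2|<1,\qquad0<y_3-x_3<1-x_3 .
\]
Then $y$ attacks $x$, a contradiction.

\smallskip
\noindent\emph{Step 3: if $3$ is not active, then $1$ is.}
For $0<t<\frac14$, let $q_t:=(1-t,-3t,-t)$, with label $1$. Then $r(q_t)=1+t$. Suppose that $y\in\RR$ attacks $q_t$. Then
\[
-2t<y_1<2,\qquad-1-4t<y_2<1-2t,\qquad-1-2t<y_3<1,
\]
and in particular $\|y-e_1\|<1+4t$.

If $y$ has label $2$, then $r(y)\ge2-y_2>1+2t$. Each of $|y_1-1|$, $|y_2|$, and $|y_3|$ is less than $2-y_2$. So $e_1$ attacks $y$, contrary to Step~1.

Hence $y$ has label $3$. Since $e_1$ does not attack $y$,
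\[
\max(2-y_3,\ 1-y_2)\le r(y)\le\|y-e_1\|<1+4t .
\]
This gives $r(y)>1$, $\;1-4t<y_3<1$, and $-4t<y_2<1$. Now $\|y-e_1\|>1$ forces $y_1<0$. Since $e_2$ does not attack $y$ either, we have $\|y-e_2\|>1$, and this forces $y_2<0$. Altogether, $y_3<1$ and $\|y-e_3\|<4t$.

If $3$ is not active, no such $y$ exists for small $t$. Then $q_t\in R_1$ for all small $t$, and $1$ is active.

\smallskip
So $1$ is active if and only if $3$ is not. The same argument with shifted coordinates shows that $2$ is active if and only if $1$ is not, and that $3$ is active if and only if $2$ is not. These three statements are inconsistent.

For $d>3$, equip $\R^3\times\R^{d-3}$ with the norm $\|x\|_\infty+\|x'\|_\infty$, and take the sites $(p_i,0)$. If $(y,y')$ lies in a region of a zone diagram, then so does $(y,0)$, by Observation~\ref{o:basic}(b). The latter point is at least as close as the former to every point of $\R^3\times\{0\}$. So the restriction of the diagram to $\R^3\times\{0\}$ would be a zone diagram there.
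\end{proof}

The three-dimensional argument applies verbatim when the space is the cube $[-1,2]^3$. Thus uniform convexity cannot simply be omitted from the theorem of \cite{KRR}.

\appendix

\section{Planes with a fork}\label{s:needles}

We keep the assumptions and notation of Section~\ref{s:plane}.

\begin{lemma}\label{l:needles}
If there is a fork, then for all sufficiently small $\eta$ the adjacency graph on $U_\eta$ has a bipartite component.
\end{lemma}

\begin{proof}
Fix a fork, let $a_0$ be the limit of its first sequence, and let $(u,v,v')$ be its frame. We use the functionals in \eqref{e:frame}. The two edges at $u$ are normed by $f$ and $f'$, those at $v$ by $f$ and $g$, and those at $v'$ by $f'$ and $g'$. Here $(g,g')=(\ell,-\ell)$ if $s>0$, and $(g,g')=(-f',-f)$ if $s=0$.

Let $a\in\RR$ and $\tau=\pm1$. The \emph{needle} $N(a,\tau)$ is the set of points $x\in U$, labelled like $a$, with $x=a+(r(x)-1)\tau u$. We call $(a,\tau)$ a \emph{base} if
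\begin{itemize}
\item $a\in a_0+\Z v+\Z v'$, and $a-\tau u$ is a foot of $a$;
\item $(a,a-\tau v)$ and $(a,a-\tau v')$ are contacts, for suitable labels;
\item $a$ lies in the closure of $N(a,\tau)$.
\end{itemize}
By the fork lemma, $(a_0,1)$ is a base. The group $\Z v+\Z v'$ is discrete and the sites are bounded, so there are finitely many bases. Let $N_\eta\ne\emptyset$ be the set of points of $U_\eta$ that lie on needles of bases.

We claim that the following holds for small $\eta$. Let $x\in U_\eta$ lie on the needle of a base $(a,\tau)$, and let $y\in U_\eta$ be a neighbor of $x$. Then:
\begin{enumerate}
\item[(i)] $y$ is within $\frac14$ of $a-\tau v$ or of $a-\tau v'$;
\item[(ii)] if $x'\in U_\eta$ is a neighbor of $y$, then $y\in N_\eta$ or $x'\in N_\eta$.
\end{enumerate}

The claim implies the lemma. Let $W$ consist of $N_\eta$ and its neighbors in $U_\eta$. By (ii), every edge that meets $W$ has an end in $N_\eta$, so $W$ is a union of components. For $x\in N_\eta$, the number $\ell(x-a_0)$ is an integer $k$. By (i), for a neighbor $y$ of $x$ the number $\ell(y-a_0)$ is within $\frac14$ of $k\pm1$. So the parity of the nearest integer is a proper $2$-coloring of $W$.

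If the claim fails for arbitrarily small $\eta$, then it is violated along low sequences $x_m\to a$, $y_m\to b$, and, in the case of (ii), $x'_m\to a'$. We may assume that all $x_m$ lie on the needle of one base, and by symmetry that $\tau=1$. Then $w_m=\rho_mu$, so $H_m=[v,u]\cup[u,v']$. By \eqref{e:end}, $a-b$ is $v$ or $v'$, which proves (i). The roles of $v$ and $v'$ are symmetric, so for (ii) we assume that $a-b=v$.

\smallskip
\noindent\emph{Case $a'\ne a$.}
Then $y_m,x_m,x'_m$ form a fork. Its frame $(\tilde u,\tilde v,\tilde v')$ has $\tilde v=-v$, so $\tilde u$ is a vertex joined to $-v$ by an edge of length greater than $1$. One edge at $-v$ leads to $-u$. The other leads to $u$ if $s=0$, and has length $s<1$ if $s>0$. Hence $\tilde u=\tau'u$ with $\tau'=\pm1$, and the vertices adjacent to $\tilde u$ are $\{\tilde v,\tilde v'\}=\{\tau'v,\tau'v'\}$. By the fork lemma, $(b,\tau')$ is a base and $y_m$ lies on its needle along a subsequence. So (ii) is not violated.

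\smallskip
\noindent\emph{Case $a'=a$.}
Then $x'_m$ is labelled like $a$. Put $w':=x'_m-a$ and $\rho':=r(x'_m)-1$. We show that $w'=\rho'u$ for large $m$, so that again (ii) is not violated.

The vectors $x_m-b$, $x'_m-b$, and $a-y_m$ tend to $v$, so each is normed by $f$ or by $g$. By \eqref{e:in} and \eqref{e:out}, the last of them shares no norming functional with either of the first two. Since $f$ norms $x_m-b=v+\rho_mu$, it follows that $g$ norms $a-y_m$, and so $f$ norms $x'_m-b$. By \eqref{e:in}, $f(w')\ge\rho'$.

Applying \eqref{e:in} to the contact $(a,a-v')$ gives $f'(w')\ge\rho'$ or $g'(w')\ge\rho'$. The second alternative is impossible if $g'=-f$. If $g'=-\ell$, it implies the first, because $f'=f-(2-s)\ell$. Thus
\begin{equation}\label{e:both}
f(w')\ge\rho'\qquad\text{and}\qquad f'(w')\ge\rho' .
\end{equation}

Next, $p:=a-u$ is the only foot of $a$. Indeed, a foot $q$ satisfies $\|a-q+\rho_mu\|\ge1+\rho_m$, so $a-q$ lies on $[v,u]\cup[u,v']$. Lemma~\ref{l:contact} excludes $v$, $v'$, and the interior points of both edges.

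Let $p'_m$ be a foot of $x'_m$. Then $p'_m\to p$, so $a-p'_m$ is normed by $f$ or $f'$ for large $m$. By \eqref{e:both},
\[
1+\rho'=\|x'_m-p'_m\|\ge\|a-p'_m\|+\rho' .
\]
Hence $p'_m$ is a foot of $a$, that is, $p'_m=p$. Now $1+\rho'=\|u+w'\|\ge1+\max(f(w'),f'(w'))$. So both inequalities in \eqref{e:both} are equalities, and $w'=\rho'u$.
\end{proof}

\end{document}
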